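\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\dot{\mathbb R}^3}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\begin{document}
\title{Attainability and Stability of the Steady Fall of a Viscous Drop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A viscous drop with surface tension is released under gravity in a second Navier-Stokes liquid that fills the rest of space. We prove that, if the net weight of the drop is small, the two-phase free boundary problem has a global strong solution, and that the shape of the drop, its speed and the velocity field converge to those of a steady fall. The viscosity and density ratios are arbitrary, and the data need no symmetry. The same theorem shows that the steady fall is asymptotically stable.
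\end{abstract}

\section{Introduction}

A drop of viscous liquid is held at rest inside a second viscous liquid, which does not mix with it and occupies the rest of three-dimensional space. At time $t=0$ the drop is let go. It sinks or rises, according to the sign of its net weight, and deforms against surface tension as it moves.

If the net weight is small, one expects the drop to settle into a translation with constant speed and constant shape. In the Stokes approximation this terminal state was computed by Hadamard and Rybczy\'nski \cite{Ha}, and its stability has been studied by formal and numerical methods \cite{KHA,KL}. For the Navier-Stokes equations, steady falls have been investigated by Bemelmans \cite{Bem}, Solonnikov \cite{So}, and Eiter, Kyed and Shibata \cite{EKS}; the last paper proves existence when the two densities are close. The unsteady problem is solvable locally in time \cite{De}. The global results that we know of \cite{DS,KPW,SS} concern flows without persistent forcing, which come to rest. To our knowledge it has remained open whether a steady fall is ever attained, whether it is stable, and even whether the motion exists for all time.

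For a rigid body with prescribed velocity, the question of attainability is Finn's starting problem \cite{Fi}. It was solved in \cite{GHS} and, under weaker assumptions, in \cite{HM,Pa}. Galdi and Hishida \cite{GH} treated its time-periodic version, and Hishida \cite{Hi} proved the stability of small motions of a free rigid ball. The purpose of this paper is to answer the three questions above for the drop.

We choose units in which the outer liquid has density and viscosity $1$ and the drop has volume $4\pi/3$. Let $\rho,\mu$ be equal to the constants $\rho_*,\mu_*>0$ in the drop and to $1$ outside, and let $\sigma>0$ be the surface tension. We write $\lambda e$, with $\lambda>0$ and $|e|=1$, for $\rho_*-1$ times the acceleration of gravity. In coordinates $y$ attached to a center of the drop, which moves with the unknown velocity $\xi(t)$, the equations are
\begin{equation}\label{NS}
\begin{array}{ll}\smallskip
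\rho(\partial_tu+(u-\xi)\cdot\nabla u)=\mu\Delta u-\nabla p,\quad \dv u=0&\mbox{in }\R^3\setminus\Gamma(t),\\ \smallskip
\jump{u}=0,\quad \jump{2\mu Du-pI}\nu=(\sigma\kappa-\lambda e\cdot y)\nu&\mbox{on }\Gamma(t),\\ \smallskip
V_\Gamma=(u-\xi)\cdot\nu&\mbox{on }\Gamma(t),\\
u\to0\ \mbox{ as }|y|\to\infty,\qquad u(0)=u_0,\quad\Gamma(0)=\Gamma_0 .
\end{array}
\end{equation}
Here $\Gamma(t)$ is the interface, $\nu$ its outer normal, $\kappa=\dv\nu$ its curvature and $V_\Gamma$ its normal velocity. The bracket denotes the outer value minus the inner one, $Du$ is the symmetric gradient, and $p$ is the pressure without its hydrostatic part.

Two difficulties have to be faced. (i) A steady fall $(u_s,\xi_s)$ exerts a nonzero force on the liquid and leaves a wake, so that $u_s$ cannot be expected to lie in $L^2$. The equation for the perturbation contains the term $(\xi(t)-\xi_s)\cdot\nabla u_s$, and the energy method controls it only if $u_s\in L^2$. (ii) The drift $\xi(t)$ is unknown and the interface conditions are quasilinear. The $L^q$-$L^r$ decay estimates used for rigid bodies do not cover this situation.

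For (i) we use maximal regularity for the heat equation. As in \cite{GH}, the time-dependent drift is kept inside the evolution operator $T(t,s)$, and terms in divergence form with poor summability are handled by Yamazaki's duality \cite{Y}, that is, through the integrability in time of $\nabla T(t,s)^*$. We use a square-integrable form of this estimate, and we apply it only to the low frequencies of the wake. These can be propagated in the whole space as if there were no interface. The remainder has finite energy (compare the splitting in \cite{HM}), and this disposes of (ii): the remainder can be treated in the Hilbert spaces used for free surfaces by Beale \cite{Be} and by Denisova and Solonnikov \cite{De,DS}, with a linear estimate that holds on the whole half-line, uniformly in the speed of the fall.

Section 2 reduces \eqref{NS} to a fixed interface and states the result, Theorem \ref{main}. Section 3 contains the linear estimates and the bounds on the geometric terms. The theorem is proved in Section 4.

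\medskip\noindent{\bf Notation.} Throughout, $l=3/4$ and $q=12/5$. We let $B_R=\{|x|<R\}$, $S=\partial B_1$ with outer normal $n$, and $\Rd=\R^3\setminus S$. Sobolev spaces on $\Rd$ or $B_2\setminus S$ are taken on the two sides of $S$ separately. The norm of $L^p(\R^3)$ is $\|\cdot\|_p$ and that of $H^r(S)$ is $|\cdot|_r$. The $L^2$ products on $\R^3$ and $S$ are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. By $\Pi$ we denote the projection onto spherical harmonics of degree at least $2$, and $\cH^r=\Pi H^r(S)$. The space $V\subset L^6$ is the completion of $C^\infty_{0,\sigma}$, the solenoidal test fields on $\R^3$, in the norm $\|\nabla\cdot\|_2$; its dual is $V'$. Spaces $L^p(X)$ and $H^s(X)$ of $X$-valued functions refer to $t\in(0,\infty)$, and
\[
K^r(O)=H^{r/2}(L^2(O))\cap L^2(H^r(O)).
\]
We fix a smooth radial Fourier multiplier $v\mapsto v^\flat$ whose symbol is $1$ for $|\omega|\le1$ and $0$ for $|\omega|\ge2$, and put $v^\sharp=v-v^\flat$. Constants $C$, and those implied by $\lesssim$, depend only on positive upper and lower bounds for $\rho_*,\mu_*,\sigma$.

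\section{Statement of Main Results}

A surface that is $C^1$-close to $S$ and encloses the volume $4\pi/3$ can be written, after a small translation given by the implicit function theorem, as
\[
\Gamma=\{(1+3h(x))^{1/3}x:\ x\in S\},\qquad h=\Pi h .
\]
This requirement defines the center of the drop. Fix $\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$. For a spherical harmonic $Y$ of degree $j\ge2$, extended homogeneously of degree zero, put
\[
EY=\chi(j(|x|-1))Y,\qquad
\mathcal EY=-\frac{\operatorname{curl}\big(\chi(j(|x|-1))\,x\times\nabla Y\big)}{j(j+1)} .
\]
The resulting linear operators commute with rotations, and their images are supported in $\{1/2\le|x|\le3/2\}$. Since different degrees are orthogonal,
\begin{equation}\label{ext}
E\psi|_S=\mathcal E\psi\cdot n|_S=\psi,\qquad
\|E\psi\|_{H^r}+\|\mathcal E\psi\|_{H^r}\lesssim|\psi|_{r-1/2}\quad(0\le r\le5).
\end{equation}
Set $\Phi(x)=(1+3Eh)^{1/3}x$, $A=\nabla\Phi$, $J=\det A$ and $N=JA^{-\top}n$. As in \cite{Be}, we define a solenoidal field $v$ by
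\[
\bar u:=u\circ\Phi=J^{-1}Av .
\]
From now on $\rho,\mu$ equal $\rho_*,\mu_*$ in $B_1$ and $1$ outside. A superscript $A$ on a differential operator means that $\nabla$ is replaced by $A^{-\top}\nabla$.

On $S$ we have $\partial_t\Phi\cdot N=\partial_th$ and $\bar u\cdot N=v\cdot n$. The kinematic condition therefore reads $\partial_th=v\cdot n-\xi\cdot N$. Its right-hand side has mean zero, and has no part of degree one exactly when
\[
\xi=\Xi(v,h):=\Big(\int_Sx\otimes N\Big)^{-1}\int_S(v\cdot n)\,x .
\]
Note that $\Xi(v,0)=\xi_0(v):=\frac3{4\pi}\int_{B_1}v$.

Next we multiply the momentum equation by $(J^{-1}A\varphi)\circ\Phi^{-1}$, $\varphi\in C^\infty_{0,\sigma}$. The pressure drops out, and we get
\[
(P,\varphi)+\langle Q+(\sigma\kappa-\lambda e\cdot\Phi)n,\varphi\rangle=0,
\]
where
\[
P=A^\top\big[\rho\big(\partial_t\bar u+(\bar u-\xi-\partial_t\Phi)\cdot\nabla^A\bar u\big)-\mu\Delta^A\bar u\big],\qquad
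Q=-J^{-1}A^\top\jump{2\mu D^A\bar u}N .
\]
Conversely, this identity gives back the pressure and the stress condition by de Rham's theorem. Put
\[
\fa(v,\varphi)=\int_{\R^3}2\mu\,Dv:D\varphi,\qquad \cC h=\sigma(-\Delta_S-2)h .
\]
The form $\fa$ is coercive on $V$, and $\cC$ is positive and of order two on $\cH^r$. Problem \eqref{NS} becomes
\begin{equation}\label{fixed}
\begin{split}
&(\rho\partial_tv,\varphi)+\fa(v,\varphi)+\langle\cC h,\varphi\cdot n\rangle+((v-\xi)\cdot\nabla v,\varphi)\\
&\hspace{3cm}=(\lambda1_{B_1}e+f,\varphi)+\langle g,\varphi\rangle\qquad\forall\varphi\in C^\infty_{0,\sigma},\\
&\partial_th=\Pi(v\cdot n)+k,\qquad\xi=\Xi(v,h),
\end{split}
\end{equation}
with
\begin{equation}\label{fgk}
\begin{split}
f&=\rho\partial_tv-\mu\Delta v+(v-\xi)\cdot\nabla v-P,\\
g&=-\jump{2\mu Dv}n-Q-(\sigma\kappa-2\sigma-\cC h)n+\lambda e\cdot(\Phi-x)\,n,\\
k&=-\Pi(\xi\cdot(N-n)).
\end{split}
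\end{equation}
The function $f$ is supported in $B_2$. Every strong solution has continuous tangential stress across the interface, which means that
\begin{equation}\label{comp}
Q(v,h)\ \mbox{ is normal to }S .
\end{equation}

Steady states and initial data will be taken in the space $\cX$ of pairs $(v,h)\in V\times\cH^{9/2}$ with finite norm
\[
\|(v,h)\|_{\cX}=\|v\|_{9/4}+\|\nabla v\|_{H^3(\Rd)}+|h|_{9/2}.
\]
For the perturbations we use three Banach spaces, with norms
\begin{align*}
\|Z\|_{\mathbb L}&=\|Z\|_{L^\infty(L^q)}+\|\nabla Z\|_{L^2(L^q)}+\|\partial_tZ\|_{H^1(L^q)},\\
\|w\|_{\mathbb W}&=\|w\|_{L^\infty(L^2)}+\|\nabla w\|_{K^{1+l}(\Rd)}+\|\partial_tw\|_{K^l(\Rd)},\\
\|\zeta\|_{\mathbb Y}&=\|\zeta\|_{L^2(\cH^{l+5/2})}+\|\partial_t\zeta\|_{K^{l+3/2}(S)} .
\end{align*}
Elements of $\mathbb L$ are solenoidal and have spatial Fourier support in $\{|\omega|\le2\}$. Elements of $\mathbb W$ take values in $V$.

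\begin{theorem}\label{main}
There are constants $\lambda_0,\varepsilon,C>0$ such that the following holds for $0<\lambda\le\lambda_0$.
\begin{enumerate}
\item Steady fall: \eqref{fixed} has a time-independent solution $(v_s,h_s)\in\cX$, symmetric about the axis $e$, with
\[
\|(v_s,h_s)\|_\cX\le C\lambda^{2/3}\le\varepsilon/2,\qquad \xi_s=|\xi_s|e,\qquad C^{-1}\lambda\le|\xi_s|\le C\lambda .
\]
\item Global existence and stability: let $(v_0,h_0)$ satisfy \eqref{comp} and $\|(v_0,h_0)\|_\cX\le\varepsilon$. Then \eqref{fixed} has a solution on $(0,\infty)$ with these initial data, of the form $v=v_s+Z+w$, $h=h_s+\zeta$, where
\begin{equation}\label{Z}
\partial_tZ-\xi(t)\cdot\nabla Z-\Delta Z=(\xi(t)-\xi_s)\cdot\nabla v_s^\flat,\qquad Z(0)=(v_0-v_s)^\flat,
\end{equation}
and
\begin{equation}\label{est}
\|Z\|_{\mathbb L}+\|w\|_{\mathbb W}+\|\zeta\|_{\mathbb Y}\le C\|(v_0-v_s,h_0-h_s)\|_\cX .
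\end{equation}
It is the only solution of this form for which the left-hand side of \eqref{est} is at most $2C\varepsilon$.
\item Attainability: $\xi-\xi_s\in H^1(0,\infty)$ and, as $t\to\infty$,
\[
\xi(t)\to\xi_s,\qquad |h(t)-h_s|_{2+l}\to0,\qquad\|u(t)-u_s\|_p\to0\quad(q<p\le\infty),
\]
where $u$ and $u_s$ are the velocity fields in the coordinates of \eqref{NS}.
\end{enumerate}
\end{theorem}

\begin{remark}
The field $v_0=0$ satisfies \eqref{comp}. The theorem thus applies to a drop released from rest with any shape such that $|h_0|_{9/2}\le\varepsilon$, and $\varepsilon$ does not depend on $\lambda$. For data close to $(v_s,h_s)$ it asserts asymptotic stability. Since the constants are uniform for $\rho_*$ near $1$, it covers both weak gravity and small density contrast.
\end{remark}

\begin{remark}
We claim no novelty for the existence of a steady fall, for which see \cite{EKS}. We give a proof because we need the stated bounds. The proof also shows that $v_s/\lambda$ converges weakly in $V$, as $\lambda\to0$, to the Hadamard--Rybczy\'nski flow. Hence
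$\xi_s=\frac{2(1+\mu_*)}{3(2+3\mu_*)}\lambda e+o(\lambda)$.
\end{remark}

\begin{remark}
We obtain no rate of convergence beyond the square integrability in time contained in \eqref{est}. The surface tension is kept away from zero, so that the Bond number $\lambda/\sigma$ is small.
\end{remark}

\section{Preparatory Results}

We first recall three standard facts. Below, $O$ is $\Rd$ or $B_2\setminus S$, with $d=3$, or $S$, with $d=2$.

\smallskip\noindent{\it Traces} \cite{LM}. A space derivative maps $K^r$ into $K^{r-1}$ if $r\ge1$, and $\partial_t$ maps $K^r$ into $K^{r-2}$ if $r\ge2$. One-sided traces on $S$ belong to $K^{r-1/2}(S)$ if $r>1/2$. For $r>1$, functions in $K^r$ are bounded and continuous in $t$ with values in $H^{r-1}$, and tend to zero there as $t\to\infty$. Extension by zero to $t<0$ is bounded on $K^r$ if $r<1$. It is also bounded on the functions with zero initial value if $1<r<3$.

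\smallskip\noindent{\it Products} \cite{Jo}. We have
\begin{equation}\label{prod}
\begin{array}{ll}\smallskip
K^r(O)\cdot K^{r'}(O)\subset K^{r''}(O)&\mbox{if }\ 0\le r''\le\min(r,r'),\ \ r+r'-r''>\frac{d+2}2,\\
H^r(O)\cdot K^{r'}(O)\subset K^{r'}(O)&\mbox{if }\ 0\le r'\le r,\ \ r>\frac d2 .
\end{array}
\end{equation}

\noindent{\it The Stokes transmission problem.} If $0\le r\le2$, $w\in V$, and $\fa(w,\varphi)=(f,\varphi)+\langle g,\varphi\rangle$ for all $\varphi\in C^\infty_{0,\sigma}$, then
\begin{equation}\label{ell}
\|\nabla w\|_{H^{r+1}(\Rd)}\lesssim\|f\|_{H^r(\Rd)}+|g|_{r+1/2}+\|\nabla w\|_2 .
\end{equation}
This is a case of the theory of \cite{ADN}. Alternatively, after localization, difference quotients along rotations control the trace of $w$ on $S$, and the estimates for the Dirichlet problem \cite{Ga} apply on both sides.

\medskip
The first proposition is our version of the duality estimate of \cite{Y}; compare \cite{GH}.

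\begin{proposition}\label{low}
Let $b=b(t)\in\R^3$ satisfy $\|b\|_{L^\infty}+\|b'\|_{L^2}\le1$. Let $Z_0\in L^{9/4}$ and $F\in H^1(L^q)$ have spatial Fourier support in $\{|\omega|\le2\}$, with $Z_0$ and $\dv F$ solenoidal. Then the solution of
\[
\partial_tZ-b(t)\cdot\nabla Z-\Delta Z=\dv F,\qquad Z(0)=Z_0,
\]
satisfies $\|Z\|_{\mathbb L}\lesssim\|Z_0\|_{9/4}+\|F\|_{H^1(L^q)}$.
\end{proposition}

\begin{proof}
The evolution operator is $T(t,s)\psi=(e^{(t-s)\Delta}\psi)(\cdot+\int_s^tb)$. The term $T(t,0)Z_0$ is bounded in $L^q$, and
\[
\|\nabla T(t,0)Z_0\|_q\lesssim(1+t)^{-1/2-1/24}\|Z_0\|_{9/4}.
\]
Let $Z_1(t)=\int_0^tT(t,s)\dv F(s)\,ds$. Since $q'<2$, Minkowski's inequality and the Littlewood--Paley inequality \cite{St} give
\[
\int_0^t\|\nabla T(t,s)^*\psi\|_{q'}^2\,ds\le\Big\|\Big(\int_0^\infty|\nabla e^{s\Delta}\psi|^2ds\Big)^{1/2}\Big\|_{q'}^2\lesssim\|\psi\|_{q'}^2 .
\]
By duality, $\|Z_1(t)\|_q\lesssim\|F\|_{L^2(L^q)}$. A translation depending on $t$ removes the drift. Maximal regularity for the heat equation \cite{HP} therefore yields $\|\nabla Z_1\|_{L^2(L^q)}\lesssim\|F\|_{L^2(L^q)}$. Bernstein's inequality and the equation now bound $\partial_tZ$ in $L^2(L^q)$. The differentiated equation bounds $\partial_t^2Z$ in the same space, because $\nabla Z\in L^\infty(L^q)$.
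\end{proof}

We turn to the linearized problem for the drop. For a constant vector $c$ with $|c|\le1$ and $z\in\mathbb C$, consider
\begin{equation}\label{res}
\begin{split}
&z(\rho w,\varphi)+\fa(w,\varphi)-(c\cdot\nabla w,\varphi)+\langle\cC\zeta,\varphi\cdot n\rangle=(f,\varphi)+\langle g,\varphi\rangle
\quad\forall\varphi\in C^\infty_{0,\sigma},\\
&z\zeta=\Pi(w\cdot n)+k .
\end{split}
\end{equation}
In the next two statements $f,g,k$ are given functions, with $k=\Pi k$.

\begin{lemma}\label{resolvent}
\begin{enumerate}
\item If $\operatorname{Re}z>0$, then \eqref{res} has a unique solution with $w\in V\cap L^2$, $\zeta\in\cH^{3/2}$. It satisfies
\begin{multline*}
\|\nabla w\|_{H^{1+l}(\Rd)}+|z|^{\frac{1+l}2}\|\nabla w\|_2+|z|\|w\|_{H^l(\Rd)}\\
+|z|^{1+\frac l2}\|w\|_2+|\zeta|_{l+5/2}\lesssim M(z),
\end{multline*}
provided the following quantity is finite:
\begin{multline*}
M(z)=\|f\|_{V'}+\|f\|_{H^l(\Rd)}+|z|^{\frac l2}\|f\|_2+|g|_{l+1/2}+|z|^{\frac l2+\frac14}|g|_0\\
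+|k|_{l+3/2}+|z|^{\frac l2+\frac34}|k|_0 .
\end{multline*}
\item If $z=0$, then \eqref{res} has a unique solution in $V\times\cH^{3/2}$, with
\[
\|\nabla w\|_{H^3(\Rd)}+|\zeta|_{9/2}\lesssim\|f\|_{V'}+\|f\|_{H^2(\Rd)}+|g|_{5/2}+|k|_{7/2},
\]
provided the right-hand side is finite. Moreover,
\begin{equation}\label{enst}
\fa(w,w)=(f,w)+\langle g,w\rangle+\langle\cC\zeta,k\rangle .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\operatorname{Re}z>0$. Eliminating $\zeta$ produces a form with coercive real part on $\{w\in V\cap L^2:\ \Pi(w\cdot n)\in\cH^1\}$. The Lax--Milgram lemma gives a unique solution, with $\zeta\in\cH^1$.

Put $[\varphi]=\|\nabla\varphi\|_2+|z|^{1/2}\|\varphi\|_2$ if $|z|\ge1$, and $[\varphi]=\|\nabla\varphi\|_2$ otherwise. Let $\alpha$ be the sum of $|k|_{1/2}$ and the norm, dual to $[\cdot]$, of the right-hand side of \eqref{res}$_1$. For $|z|\ge1$ we have $|\varphi|_0\lesssim|z|^{-1/4}[\varphi]$, and so
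\[
\alpha\lesssim|z|^{-1/2}\|f\|_2+|z|^{-1/4}|g|_0+|k|_{1/2}.
\]
Interpolating the two norms of $k$ in $M(z)$, we find for all $z$
\begin{equation}\label{alpha}
(1+|z|)^{\frac{1+l}2}\alpha\lesssim M(z).
\end{equation}

The second equation gives $|z\zeta|_{1/2}\lesssim\|\nabla w\|_2+\alpha$. In the first we take $\varphi=\mathcal E(-\Delta_S)^{1/2}\zeta$, after truncating $\zeta$ to finitely many harmonics. This field is supported in $B_2$, and \eqref{ext} shows that $\|\varphi\|_{H^1}\lesssim|\zeta|_{3/2}$ and $|z|\|\varphi\|_2\lesssim|z\zeta|_{1/2}$. Since $\|w\|_{L^2(B_2)}\lesssim\|\nabla w\|_2$, we obtain
\[
|\zeta|_{3/2}^2\lesssim(\|\nabla w\|_2+\alpha)(|\zeta|_{3/2}+|z\zeta|_{1/2}).
\]
Hence $|\zeta|_{3/2}\lesssim\|\nabla w\|_2+\alpha$.

Now take $\varphi=w$ and use $\langle\cC\zeta,w\cdot n\rangle=\bar z\langle\cC\zeta,\zeta\rangle-\langle\cC\zeta,k\rangle$. The drift term is purely imaginary, so the real part gives
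\[
\|\nabla w\|_2^2\lesssim\alpha[w]+\alpha|\zeta|_{3/2}.
\]
Taking absolute values in the same identity, we also get
\begin{equation}\label{zw}
|z|\|w\|_2^2\lesssim\|\nabla w\|_2^2+\|\nabla w\|_2\|w\|_2+|\zeta|_{3/2}\|\nabla w\|_2+\alpha[w].
\end{equation}
The last three inequalities imply $[w]+|\zeta|_{3/2}\lesssim\alpha$. If $|z|<1$, multiplying \eqref{zw} by $|z|$ shows in addition that $|z|\|w\|_2\lesssim\alpha$. With \eqref{alpha} and $\|w\|_{H^l}\lesssim\|w\|_2^{1-l}\|w\|_{H^1}^l$, this bounds the three terms of assertion 1 that contain $z$.

To gain space regularity, define $\mathcal S\psi\in V$ by $\fa(\mathcal S\psi,\varphi)=\langle\psi,\varphi\cdot n\rangle$. By the trace theorem and \eqref{ext}, the quantity $\langle\psi,\mathcal S\psi\cdot n\rangle=\fa(\mathcal S\psi,\mathcal S\psi)$ is comparable to $|\psi|_{-1/2}^2$ on $\cH^{-1/2}$. The operator $\mathcal D\zeta=\Pi(n\cdot\mathcal S\cC\zeta)$ commutes with rotations. It therefore acts on harmonics of degree $j$ as multiplication by a positive number comparable to $j$.

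The field $w_1=w+\mathcal S\cC\zeta$ solves the transmission problem with data $f_1=f-z\rho w+c\cdot\nabla w$ and $g$, and
\[
(z+\mathcal D)\zeta=\Pi(w_1\cdot n)+k .
\]
We apply \eqref{ell} to $w_1$, solve this equation for $\zeta$, and then apply \eqref{ell} to $\mathcal S\cC\zeta$. For $0\le r\le2$ the result is
\begin{equation}\label{gain}
\|\nabla w\|_{H^{r+1}(\Rd)}+|\zeta|_{r+5/2}\lesssim\|f_1\|_{H^r(\Rd)}+|g|_{r+1/2}+|k|_{r+3/2}+\alpha .
\end{equation}
Using \eqref{gain} with $r=0$ and then with $r=l$ completes the proof of assertion 1.

For assertion 2, use \eqref{gain} with $r=0,1,2$ in turn for real $z\in(0,1)$, and let $z\to0$. A weak limit is a solution with the stated bound. For any solution in $V\times\cH^{3/2}$, the equation shows that $c\cdot\nabla w\in V'$, so it holds for all $\varphi\in V$. The pairing of $c\cdot\nabla w$ with $w$ vanishes, as one sees by cutting off the second factor to radial shells of frequencies. Thus \eqref{enst} holds. With zero data it gives $w=0$, and then $\zeta=0$.
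\end{proof}

\begin{proposition}\label{evol}
Let $|c|\le1$, and let
\[
(f,g,k)\in\mathbb F:=\big(K^l(\Rd)\cap L^2(V')\big)\times K^{l+1/2}(S)\times K^{l+3/2}(S).
\]
Let $w_0\in V\cap H^4(\Rd)\cap V'$ and $\zeta_0\in\cH^{9/2}$. Suppose that
\begin{equation}\label{lincomp}
g(0)+\jump{2\mu Dw_0}n\ \mbox{ is normal to }S,\qquad \zeta_1:=\Pi(w_0\cdot n)+k(0)\in\cH^{7/2}.
\end{equation}
Then \eqref{res}, with $z$ replaced by $\partial_t$, has a unique solution $(w,\zeta)\in\mathbb W\times\mathbb Y$ with initial value $(w_0,\zeta_0)$, and
\[
\|w\|_{\mathbb W}+\|\zeta\|_{\mathbb Y}\lesssim\|(f,g,k)\|_{\mathbb F}+\|w_0\|_{H^4(\Rd)}+\|w_0\|_{V'}+|\zeta_0|_{9/2}+|\zeta_1|_{7/2}.
\]
\end{proposition}

\begin{proof}
We subtract $e^{-t}w_0$ and $e^{-t}(\zeta_0+t(\zeta_0+\zeta_1))$. By \eqref{lincomp}, this reduces the problem to the case in which $w_0$, $\zeta_0$, $k(0)$ and the tangential part of $g(0)$ vanish.

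The normal part $g_nn$ of $g$ can be moved into $f$. Indeed, if $\tilde g$ is the harmonic extension of $g_n$ to $B_1$, then $\langle g_nn,\varphi\rangle=\int_{B_1}\nabla\tilde g\cdot\varphi$. Here $\nabla\tilde g\in K^l(B_1)$, because $g_n\in H^{l/2}(H^{1/2})\cap L^2(H^{l+1/2})$.

All data may now be extended by zero to $t<0$. For their Laplace transforms, the integral of $M(z)^2$ along any line $\operatorname{Re}z=\mathrm{const}>0$ is at most $C\|(f,g,k)\|_{\mathbb F}^2$. The solution in Lemma \ref{resolvent} is analytic in $z$. The Paley--Wiener theorem therefore gives a solution that vanishes for $t\le0$, with the required bounds on $\nabla w$, on $\partial_tw$, and on $\zeta$ in $L^2(\cH^{l+5/2})$. The trace of $w\in K^{2+l}(B_1)$ and the equation for $\zeta$ give the bound on $\partial_t\zeta$. Finally, the identity
\[
\frac12\frac d{dt}\big((\rho w,w)+\langle\cC\zeta,\zeta\rangle\big)+\fa(w,w)=(f,w)+\langle g,w\rangle+\langle\cC\zeta,k\rangle
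\]
gives the bound in $L^\infty(L^2)$, as well as uniqueness.
\end{proof}

It remains to estimate the terms \eqref{fgk}.

\begin{lemma}\label{geom}
There is $\theta_0>0$ such that the following holds for $\lambda\le\theta\le\theta_0$. Let $(v,h)\in\cX$ be independent of time, with $\|\nabla v\|_{H^3(\Rd)}+|h|_{9/2}\le\theta$.
\begin{enumerate}
\item At $(v,h)$ we have $\|f\|_{H^2(\Rd)}+|g|_{5/2}+|k|_{7/2}+|\Xi-\xi_0(v)|\lesssim\theta^2$. These quantities are Lipschitz functions of $(v,h)$ in the same norms.
\item For $i=1,2$, let $(U_i,\zeta_i)$ have norm at most $\theta$ in $K^{2+l}(B_2\setminus S)\times\mathbb Y$, and let $\beta$ be the norm of their difference. Denote by $f_i,g_i,k_i,\xi_i$ the values at $(v+U_i,h+\zeta_i)$. Then
\[
\|(f_1-f_2,\,g_1-g_2,\,k_1-k_2)\|_{\mathbb F}\lesssim\theta\beta,\qquad\|\xi_1-\xi_2\|_{H^1(0,\infty)}\lesssim\beta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
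Write $H^r\oplus K^{r'}$ for sums of a time-independent function in $H^r$ and a function in $K^{r'}$. By \eqref{prod}, the spaces
\[
\mathcal A=H^4\oplus K^{2+l}\ \mbox{ on }B_2\setminus S,\qquad\mathcal A_S=H^{7/2}\oplus K^{l+3/2}\ \mbox{ on }S
\]
are Banach algebras. Multiplication by $\mathcal A$ preserves $H^3\oplus K^{1+l}$ and $H^2\oplus K^l$. Multiplication by $\mathcal A_S$ preserves $H^{5/2}\oplus K^{l+1/2}$.

Let $\zeta\in\mathbb Y$. Then $\zeta\in K^{l+5/2}(S)$, and \eqref{ext} gives $E\zeta\in K^{3+l}(\R^3)$. Expanding in power series, we see that $A^{\pm1}$, $J^{\pm1}$ and $\bar u$ are analytic functions of the unknowns near zero, with values in $\mathcal A$. Likewise $N\in\mathcal A_S$ and $\xi\in\R^3\oplus H^{l/2+3/4}(0,\infty)$ are analytic. It follows that
\[
\partial_t\bar u\in K^l,\quad\partial_t\Phi\in K^{1+l},\quad\nabla^A\bar u\in H^3\oplus K^{1+l},\quad\Delta^A\bar u\in H^2\oplus K^l .
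\]
We also have $\xi\in\R^3\oplus K^2(B_2)$. Since $l>1/2$, \eqref{prod} gives $K^{1+l}\cdot K^{1+l}\subset K^l$. Hence $f$ is analytic with values in $H^2\oplus K^l$.

The curvature is affine in $\nabla_S^2h$, with coefficients analytic in $(h,\nabla_Sh)\in\mathcal A_S$. Taking traces, we conclude that $g$ is analytic with values in $H^{5/2}\oplus K^{l+1/2}$, and $k$ with values in $\mathcal A_S$. The time-independent component of each map is its value at the time-independent component of the argument.

The linearization of $\sigma\kappa$ at $h=0$ is $2\sigma+\cC h$. Thus, by \eqref{fgk}, the maps $f$, $k$, $\Xi-\xi_0(v)$ and $g-\lambda e\cdot(\Phi-x)n$ vanish to second order at the origin. The remaining term of $g$ has derivative $O(\lambda)$. Both assertions follow from the mean value theorem. The bound in $L^2(V')$ holds because $f$ is supported in $B_2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

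We begin with the steady fall. Let $\mathcal K$ be the set of pairs $(v,h)\in\cX$ that are invariant under rotations about $e$ and satisfy
\[
\|\nabla v\|_{H^3(\Rd)}+|h|_{9/2}\le M_1\lambda,\qquad\|v\|_{9/4}\le M_2\lambda^{2/3},\qquad e\cdot\xi_0(v)\ge m\lambda .
\]
The constants $m,M_1,M_2$ are fixed below, independently of $\lambda$; terms written $o(\cdot)$ as $\lambda\to0$ may depend on them. The set $\mathcal K$ is convex and weakly compact. Fix an axisymmetric $\varphi_0\in C^\infty_{0,\sigma}$ equal to $e$ in $B_1$. Then $(m\lambda\varphi_0,0)\in\mathcal K$ if $M_1,M_2$ are large.

Given $(v,h)\in\mathcal K$, put $c=\Xi(v,h)$. This vector is parallel to $e$, and $m\lambda/2\le c\cdot e\le1$ for small $\lambda$. Let $(v',h')$ solve \eqref{res} with $z=0$ and data
\[
\big(\lambda1_{B_1}e+f(v,h)-v\cdot\nabla v,\ \ g(v,h),\ \ k(v,h)\big).
\]
By uniqueness, $(v',h')$ is axisymmetric. We have $\|v\cdot\nabla v\|_{V'}\le\|v\|_4^2=O(\lambda^{4/3})$ and $\|v\cdot\nabla v\|_{H^2(\Rd)}=O(\lambda^2)$. Together with Lemma \ref{geom}, this shows that all data except $\lambda1_{B_1}e$ are $o(\lambda)$ in the norms of Lemma \ref{resolvent}. Hence $(v',h')$ satisfies the first condition of $\mathcal K$, for a suitable $M_1$.

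Test the equation with $\varphi_0$. Since $\langle\cC h',e\cdot n\rangle=0$, we find $\|\nabla v'\|_2\ge m_0\lambda$, with $m_0>0$ independent of $m,M_1,M_2$. On the other hand, \eqref{enst} reads
\[
\fa(v',v')=\tfrac{4\pi}3\lambda\,e\cdot\xi_0(v')+o(\lambda^2).
\]
This gives the third condition, for a suitable $m$.

For the second condition, observe that in $\R^3$
\[
-\Delta v'-c\cdot\nabla v'+\nabla p'=G-\dv(v\otimes v),
\]
where
\[
G=\lambda1_{B_1}e+f+(g-(\cC h')n)\delta_S+\dv(2(\mu-1)Dv').
\]
The distribution $G$ is supported in $B_2$ and has norm at most $CM_1\lambda$ in $H^{-1}$. Its Fourier transform is therefore bounded by $CM_1\lambda$ for $|\omega|\le2$. By scaling,
\[
\big\|(|\omega|^2+|c\cdot\omega|)^{-1}\big\|_{9/5}=C|c|^{-1/3}<\infty .
\]
Moreover, $|\omega|^{-1}\in L^{9/4}(\{|\omega|\le2\})$. The Hausdorff--Young inequality now gives
\[
\|(v')^\flat\|_{9/4}\lesssim M_1\lambda|c|^{-1/3}+\|v\otimes v\|_{9/8}\lesssim M_1m^{-1/3}\lambda^{2/3}+M_2^2\lambda^{4/3}.
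\]
Since $\|(v')^\sharp\|_{9/4}\lesssim\|\nabla v'\|_2$, we can fix $M_2$, and then $\lambda_0$, so that $(v',h')\in\mathcal K$.

The map $(v,h)\mapsto(v',h')$ is weakly continuous on $\mathcal K$. Indeed, weak convergence in $\mathcal K$ implies strong convergence of $v$ in $H^3(B_R\setminus S)$ for every $R$, and of $h$ in $\cH^4$. The vector $c$ and the data then converge, the latter in the sense of distributions, and uniqueness in Lemma \ref{resolvent} identifies the limit. The Schauder--Tychonoff theorem provides a fixed point $(v_s,h_s)$. This proves assertion 1. We denote by $f_s,g_s,k_s$ the corresponding terms \eqref{fgk}.

\medskip
We pass to the evolution problem. For $X=(Z,w,\zeta)\in\mathbb X:=\mathbb L\times\mathbb W\times\mathbb Y$ of small norm $\|X\|$, put
\[
U=Z+w,\qquad v=v_s+U,\qquad h=h_s+\zeta,\qquad\xi=\Xi(v,h).
\]
Since $1/q-1/3=1/12$, Sobolev's and Bernstein's inequalities give
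\begin{equation}\label{U}
\|U\|_{L^\infty(L^q)}+\|U\|_{L^2(L^{12})}+\|U\|_{K^{2+l}(B_2\setminus S)}\lesssim\|X\| .
\end{equation}
In particular, Lemma \ref{geom} applies. The terms that are not localized near the drop are collected in
\[
\mathcal F(X)=(\xi-\xi_s)\cdot\nabla(v_s^\sharp+w)-v_s\cdot\nabla U-U\cdot\nabla v_s-U\cdot\nabla U .
\]

\begin{lemma}\label{far}
We have $\mathcal F(0)=0$ and, for small $X_1,X_2\in\mathbb X$,
\[
\|\mathcal F(X_1)-\mathcal F(X_2)\|_{K^l(\Rd)\cap L^2(V')}\lesssim(\lambda^{2/3}+\|X_1\|+\|X_2\|)\|X_1-X_2\| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{geom}, the map $X\mapsto\xi-\xi_s\in H^1(0,\infty)$ is Lipschitz. It is therefore enough to bound each term of $\mathcal F$ as a bilinear expression.

Every term is the divergence of a tensor. The first tensor is bounded in $L^2(L^2)$ by
\[
\|\xi-\xi_s\|_{L^2}\big(\|v_s^\sharp\|_2+\|w\|_{L^\infty(L^2)}\big).
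\]
The others are products of a factor in $L^\infty(L^q)$ and a factor in $L^2(L^{12})$, by \eqref{U}, and $1/q+1/12=1/2$. This gives the bound in $L^2(V')$.

For the bound in $K^l$, split $U=(Z+w^\flat)+w^\sharp$ and $v_s=v_s^\flat+v_s^\sharp$. The high-frequency parts satisfy $w^\sharp\in K^{2+l}(\Rd)$ and $v_s^\sharp\in H^4(\Rd)$. By Bernstein's inequality,
\[
Z+w^\flat\in H^1(W^{2,12}\cap W^{2,\infty}),\qquad\nabla(Z+w^\flat)\in H^1(W^{1,q}),
\]
and $v_s^\flat$ and its gradient belong to the same spaces of $x$. Each product contains at least one time-dependent factor.

A product of two low-frequency factors lies in $H^1(H^1)\subset K^l$, by H\"older's inequality. A product of two high-frequency factors is covered by \eqref{prod}. In the remaining products, one factor is in $H^1(W^{1,\infty})$ or in $W^{1,\infty}$; this includes $\xi-\xi_s$. Such a factor multiplies $L^2(L^2)$, $L^2(H^1(\Rd))$ and $H^1(L^2)$, and hence $K^l$ by interpolation. If the other factor is independent of time, the product lies in $H^1(H^1(\Rd))$.
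\end{proof}

Let $\delta=\|(v_0-v_s,h_0-h_s)\|_\cX$, so that $\delta\le2\varepsilon$. Let $\mathbb X_0$ be the closed affine subspace of $\mathbb X$ defined by
\[
Z(0)=(v_0-v_s)^\flat,\qquad w(0)=w_0:=(v_0-v_s)^\sharp,\qquad\zeta(0)=\zeta_0:=h_0-h_s .
\]
Since $w_0$ has no low frequencies, $\|w_0\|_{H^4(\Rd)}+\|w_0\|_{V'}\lesssim\delta$. The element $(e^{t\Delta}Z(0),e^{-t}w_0,e^{-t}\zeta_0)$ of $\mathbb X_0$ has norm at most $C\delta$.

Given a small $X\in\mathbb X_0$, we define $X'=(Z',w',\zeta')\in\mathbb X_0$ in two steps. First, $Z'$ solves \eqref{Z} with the velocity $\xi(t)$ computed from $X$. Second, $(w',\zeta')$ is the solution in Proposition \ref{evol} with $c=\xi_s$, initial value $(w_0,\zeta_0)$, and data
\begin{equation}\label{data}
\begin{split}
\tilde f&=\mathcal F(X)+f(v,h)-f_s-1_{B_1}\big((\rho_*-1)\partial_tZ'-(\mu_*-1)\Delta Z'\big),\\
\tilde g&=g(v,h)-g_s+\jump{2\mu DZ'}n,\\
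\tilde k&=k(v,h)-k_s+\Pi(Z'\cdot n).
\end{split}
\end{equation}
Subtracting the steady equations and \eqref{Z} from \eqref{fixed}, one sees that $X'=X$ if and only if $(v,h)$ solves \eqref{fixed} and $Z$ solves \eqref{Z}.

We must check \eqref{lincomp}. We have
\[
\tilde g(0)+\jump{2\mu Dw_0}n=\big(g(v_0,h_0)+\jump{2\mu Dv_0}n\big)-\big(g_s+\jump{2\mu Dv_s}n\big).
\]
By \eqref{fgk}, the tangential parts of the two brackets are those of $-Q(v_0,h_0)$ and $-Q(v_s,h_s)$. Both vanish by \eqref{comp}. Furthermore,
\[
\zeta_1=\big(\Pi(v_0\cdot n)+k(v_0,h_0)\big)-\big(\Pi(v_s\cdot n)+k_s\big),
\]
so that $|\zeta_1|_{7/2}\lesssim\delta$ by Lemma \ref{geom}. Neither expression depends on $X\in\mathbb X_0$.

Now let $X,X_1,X_2\in\mathbb X_0$ have norm at most $r$, with $r$ small. We apply Proposition \ref{low} with $b=\xi$, writing the right-hand side of \eqref{Z} as $\dv((\xi-\xi_s)\otimes v_s^\flat)$. This gives
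\[
\|Z'\|_{\mathbb L}\lesssim\delta+\lambda^{2/3}\|X\| .
\]
The difference $Z_1'-Z_2'$ solves the equation with drift $\xi_1$, zero initial value, and source $\dv((\xi_1-\xi_2)\otimes(v_s^\flat+Z_2'))$. The same proposition gives
\[
\|Z_1'-Z_2'\|_{\mathbb L}\lesssim(\lambda^{2/3}+\delta)\|X_1-X_2\| .
\]
The terms of \eqref{data} that are linear in $Z'$ are supported in $\overline{B_1}$, where $Z'\in H^2(H^4(B_1))$. Their norm in $\mathbb F$ is therefore at most $C\|Z'\|_{\mathbb L}$. The other terms are estimated by Lemmas \ref{geom} and \ref{far}. Proposition \ref{evol} thus yields
\[
\begin{split}
\|X'\|&\le C_0\delta+C_0(\lambda^{2/3}+r)\|X\|,\\
\|X_1'-X_2'\|&\le C_0(\lambda^{2/3}+\delta+r)\|X_1-X_2\| .
\end{split}
\]
We fix $r$, then $\varepsilon$, then $\lambda_0$ so small that $X\mapsto X'$ is a contraction of the nonempty set $\{X\in\mathbb X_0:\|X\|\le r\}$ into itself, with $C_0(\lambda^{2/3}+r)\le1/2$. Its unique fixed point satisfies $\|X\|\le2C_0\delta$. Since $\nabla Eh$ and $Eh$ are uniformly small, $\Phi(t,\cdot)$ is a diffeomorphism for every $t$, and we obtain a solution of \eqref{NS}. This proves assertion 2, after decreasing $\varepsilon$ and $\lambda_0$ once more so that $2C\varepsilon\le r$ and $C\lambda_0^{2/3}\le\varepsilon/2$.

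\medskip
Finally, we let $t\to\infty$. By Lemma \ref{geom}, $\xi-\xi_s\in H^1(0,\infty)$, and so $\xi(t)\to\xi_s$. From $\zeta\in L^2(\cH^{l+5/2})\cap H^1(\cH^{l+3/2})$ we get $|\zeta(t)|_{l+2}\to0$. Next, $\nabla w(t)\to0$ in $H^l(\Rd)$ with $l>1/2$, whence $\|w(t)\|_\infty\to0$. Also $Z\in H^1(L^\infty)$, whence $\|Z(t)\|_\infty\to0$. As $U$ is bounded in $L^q$, we conclude that $\|v(t)-v_s\|_p\to0$ for $q<p\le\infty$.

Outside $B_2$ we have $u-u_s=v-v_s$. Inside $B_2$, the map $\Phi(t,\cdot)$ converges in $C^1$ to the map of the steady fall, and $u_s$ is uniformly continuous. Hence $u(t)\to u_s$ uniformly there. This proves assertion 3 and the theorem. \qed

\end{document}
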